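\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\mathrm{ex}}

\title{An asymptotically sharp bound on the\\ rainbow Tur\'an number of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{rainbow Tur\'an number} $\ex^*(n,P_{k+1})$ is the largest size of a properly edge-colored $n$-vertex graph in which every path with $k+1$ edges repeats a color. We prove that $\ex^*(n,P_{k+1})<\left(\frac k2+16\sqrt k\log k\right)n$ for all $k\ge2$. The constant $\frac12$ is best possible, and it replaces the constant $\frac97$ of Ergemlidze, Gy\H{o}ri and Methuku. We also show that $\ex^*(n,P_{k+1})<kn$ for every $k$, and that every properly colored $d$-regular digraph has a rainbow path of length $d-O(\sqrt d\log^{3/2}d)$.
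\end{abstract}

\section{Introduction}

An edge-coloring is \emph{proper} if edges sharing a vertex receive different colors, and a subgraph is \emph{rainbow} if no color appears on it twice. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} began the systematic study of the \emph{rainbow Tur\'an number} $\ex^*(n,F)$, the largest number of edges in a properly edge-colored $n$-vertex graph without a rainbow copy of $F$. It is at least the ordinary Tur\'an number $\ex(n,F)$, and they showed that the two are asymptotically equal when $F$ is not bipartite. One of the bipartite cases they left open is that of paths.

We write $P_k$ for the path of length $k$, that is, with $k$ edges. Logarithms are natural. The Erd\H{o}s--Gallai theorem \cite{EG} gives $\ex(n,P_{k+1})\le\frac k2n$, with equality for disjoint copies of $K_{k+1}$. Colors allow slightly more edges: Johnston and Rombach \cite{JR} proved that $\ex^*(n,P_{k+1})\ge\frac{k+1}2n-O_k(1)$ for $k\ge2$. It is conjectured (see \cite{Halfpap}) that this is the truth:
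\begin{equation}\label{conj}
\ex^*(n,P_{k+1})=\frac{k+1}{2}\,n+O_k(1)\qquad\text{for every }k\ge2.
\end{equation}
This was proved for $P_3$ and $P_4$ by Johnston, Palmer and Sarkar \cite{JPS}, and for $P_5$ by Halfpap \cite{Halfpap}. For general $k$, the upper bound $\lceil\frac{3k+1}2\rceil n$ of \cite{JPS} was improved as follows, and we know of no later improvement.

\begin{thm}[Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM}]
If $k\ge1$, then $\ex^*(n,P_{k+1})<\left(\frac{9k}7+2\right)n$.
\end{thm}

Much more is known when the host graph is regular. Schrijver \cite{Schrijver} conjectured that a properly edge-colored $d$-regular graph has a rainbow path of length $d-1$. The case of complete graphs is Andersen's conjecture \cite{Andersen}, which Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} recently proved for large $d$. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY} obtained length $d-o(d)$ in all $d$-regular graphs, and Wilson \cite{Wilson} did the same in $d$-regular digraphs. Kuang and Wang \cite{KW} obtained length $d-1$ in canonically colored Cayley digraphs of large degree $d$. These results do not determine the leading term of $\ex^*(n,P_{k+1})$, because a graph of average degree $d$ need not have a subgraph of minimum degree much above $d/2$.

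Our main result determines this leading term.

\begin{thm}\label{main}
For all integers $k\ge2$ and $n\ge1$,
$$\ex^*(n,P_{k+1})<\left(\frac k2+16\sqrt k\log k\right)n.$$
\end{thm}

In other words, a properly edge-colored graph of average degree $d$ has a rainbow path of length $d-O(\sqrt d\log d)$. Together with the Erd\H{o}s--Gallai construction, this gives $\ex^*(n,P_{k+1})=(\frac12+o(1))kn$ whenever $k\to\infty$ and $n/k\to\infty$.

The authors of \cite{EGM} singled out an upper bound below $kn$ as a goal. The first step of our argument achieves this for every $k$.

\begin{thm}\label{allk}
For all positive integers $k$ and $n$, we have $\ex^*(n,P_{k+1})<kn$.
\end{thm}

The proof of Theorem \ref{main} also gives a quantitative form of Wilson's theorem. Our digraphs have no loops and no parallel arcs, but opposite arcs are allowed, and paths in digraphs are directed. An arc-coloring is \emph{proper} if arcs with a common tail have different colors, and so do arcs with a common head.

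\begin{thm}\label{directed}
Let $d\ge2$. A properly colored digraph in which all in-degrees and out-degrees equal $d$ contains a rainbow path of length $d-O(\sqrt d\log^{3/2}d)$.
\end{thm}

\textbf{Remark.} We do not prove \eqref{conj} itself: a gap of order $\sqrt k\log k$ remains in the coefficient of $n$. Applied to disjoint copies of a $(k+2)$-regular graph, \eqref{conj} would yield Schrijver's conjecture, and hence Andersen's, in every degree $k+2\ge4$.

\vspace{2mm}

\textbf{Overview of the proof and organization.} Let $G$ have $n$ vertices and no rainbow $P_{k+1}$. Form a random set $X$ by taking each vertex and each color with probability $t$. Let $L_v$ be the length of a longest rainbow path that starts at $v$ and otherwise uses only vertices and colors from $X$. The function $g(t)=\sum_v\E L_v$ lies between $0$ and $kn$, so it suffices to show that $g'(t)$ is at least about $2e(G)$ for most $t$. We do this by prepending an edge to a longest path.

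This starting point comes from the recent proof of the Erd\H{o}s--S\'os conjecture by GPT-6 Astra (see Riordan and Scott \cite{RS}) and its version for Eulerian digraphs, presented by Mubayi and Verstra\"ete \cite{MV}. Those arguments use a random ordering of the vertices. In particular, the uncolored versions of $L_v$ and of the first inequality in Claim \ref{prepend} appear in \cite{MV}.

With colors, a new edge uses up a vertex and a color at the same time. This creates a second-order term at each vertex $v$, and the heart of our proof is to bound it. We first replace $L_v$ in this term by $L_z$, for a neighbor $z$ of $v$. The cost is small unless the prepending inequality has a surplus, and then the surplus pays for it. We next fix $z$ and sum over $v$. Since the coloring is proper, the resulting sum has a great deal of cancellation.

Section \ref{basic} contains the basic claims, and Section \ref{first} the proof of Theorem \ref{allk}. We bound the second-order term in Section \ref{second}, and deduce Theorems \ref{main} and \ref{directed} in Section \ref{finish}.

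\section{Proofs of Theorems \ref{main}, \ref{allk} and \ref{directed}}

Throughout, $D$ is a digraph with vertex set $V$, with $n$ vertices and $m$ arcs, in which every vertex $v$ has in-degree and out-degree both equal to $d(v)$. It has a proper coloring $c$ with no rainbow path of length $k+1$. We write $v\to w$ if $vw$ is an arc.

We call $D$ \emph{symmetric} if it is obtained from a properly edge-colored graph $G$ by replacing each edge with two opposite arcs of the same color as that edge. In this case $m=2e(G)$, and the rainbow paths of $D$ are those of $G$.

\subsection{Basic claims and notation}\label{basic}

Let $\Omega$ be the disjoint union of $V$ and the set of colors used on $D$.

\begin{definition}
For $v\in V$ and $X\subseteq\Omega$, let $L_v(X)$ be the largest length of a rainbow path starting at $v$ such that all its colors, and all its vertices other than $v$, belong to $X$. The \emph{surplus} of an arc $vw$ is
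$$s_{vw}(X)=L_v\big(X\cup\{w,c(vw)\}\big)-L_w\big(X\setminus\{v,c(vw)\}\big)-1.$$
\end{definition}

Paths of length zero are allowed. Thus $L_v$ is an increasing function of $X$ with $0\le L_v\le k$.

\begin{claim}\label{prepend}
For every arc $vw$ and every $X\subseteq\Omega$, we have
$$s_{vw}(X)\ge0\qquad\text{and}\qquad L_v(X)-L_w(X)\le1+s_{vw}(X).$$
\end{claim}
\begin{proof}
A path attaining $L_w(X\setminus\{v,c(vw)\})$ avoids the vertex $v$ and the color $c(vw)$. Prepending $vw$ gives a rainbow path from $v$ whose colors and other vertices lie in $X\cup\{w,c(vw)\}$. This proves the first inequality. The second holds because $L_v$ and $L_w$ are increasing.
\end{proof}

\begin{notation}
Let $0<t<1$ and $\rho=t(1-t)$. From now on, $X$ contains each element of $\Omega$ independently with probability $t$, and we usually omit the argument $X$. For $i\in\Omega$, let $x_i$ be the indicator of the event $i\in X$, and let $y_i=x_i-t$. Put
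$$\partial_iL_v=L_v(X\cup\{i\})-L_v(X\setminus\{i\}),\qquad I_v(i)=\E\,\partial_iL_v,$$
$$g_v(t)=\E L_v,\qquad g(t)=\sum_{v\in V}g_v(t),\qquad S=\sum_{v\to w}\E s_{vw}.$$
\end{notation}

Note that $0\le\partial_iL_v\le k$, and that $g_v$ is a polynomial in $t$ with values in $[0,k]$ on $[0,1]$. We use two standard identities. The chain rule gives the Margulis--Russo formula
\begin{equation}\label{russo}
g_v'(t)=\sum_{i\in\Omega}I_v(i)\ge0.
\end{equation}
If $Z$ is a function of $X$ that does not depend on $x_i$, then conditioning on the other coordinates gives
\begin{equation}\label{parts}
\E[L_v\,y_iZ]=\rho\,\E[(\partial_iL_v)Z].
\end{equation}
Also, summing the definition of the surplus over all arcs, we get
\begin{equation}\label{total}
m+S=\sum_{v\in V}\Bigg(\sum_{w:\,v\to w}\E L_v\big(X\cup\{w,c(vw)\}\big)-\sum_{u:\,u\to v}\E L_v\big(X\setminus\{u,c(uv)\}\big)\Bigg).
\end{equation}

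The second-order term mentioned in the introduction is $\E[L_vQ_v]$, where
$$Q_v=\frac1{t^2}\sum_{w:\,v\to w}y_wy_{c(vw)}-\frac1{(1-t)^2}\sum_{u:\,u\to v}y_uy_{c(uv)}.$$

\begin{claim}\label{expand}
We have
$$m+S\le g'(t)+\sum_{v\in V}\E[L_vQ_v].$$
\end{claim}
\begin{proof}
Let $i,j\in\Omega$ be distinct. Expanding $x_i=t+y_i$ and using \eqref{parts} with $Z=1$, we get
$$\E L_v(X\cup\{i,j\})=\frac{\E[L_vx_ix_j]}{t^2}=g_v+(1-t)\big(I_v(i)+I_v(j)\big)+\frac{\E[L_vy_iy_j]}{t^2}.$$
In the same way,
$$\E L_v(X\setminus\{i,j\})=\frac{\E[L_v(1-x_i)(1-x_j)]}{(1-t)^2}=g_v-t\big(I_v(i)+I_v(j)\big)+\frac{\E[L_vy_iy_j]}{(1-t)^2}.$$
Substitute these into the summand of $v$ in \eqref{total}. The terms $g_v$ cancel, since the in-degree and out-degree of $v$ agree. Each $i\in\Omega$ is the head or color of at most one arc leaving $v$, and the tail or color of at most one arc entering $v$. Hence $I_v(i)$ has coefficient at most $(1-t)+t=1$. By \eqref{russo}, the summand is at most $g_v'+\E[L_vQ_v]$.
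\end{proof}

\subsection{A bound for every $k$}\label{first}

\begin{proof}[Proof of Theorem \ref{allk}]
Let $G$ be a properly edge-colored $n$-vertex graph with no rainbow $P_{k+1}$, and let $D$ be the corresponding symmetric digraph. We may assume that $m>0$.

Fix an arc $vw$. For $a,b\in\{0,1\}$, let $F_{ab}$ be the expectation of $L_v$ given that $x_w=a$ and $x_{c(vw)}=b$. Then
\begin{align*}
I_v(w)&=t(F_{11}-F_{01})+(1-t)(F_{10}-F_{00}),\\
I_v(c(vw))&=t(F_{11}-F_{10})+(1-t)(F_{01}-F_{00}).
\end{align*}
The four differences are nonnegative, so
$$I_v(w)+I_v(c(vw))\ge2\min\{t,1-t\}(F_{11}-F_{00}).$$
Sum this over all arcs. The left sides add up to at most $g'(t)$, by \eqref{russo} and properness. Since $D$ is symmetric, \eqref{total} shows that the differences $F_{11}-F_{00}$ add up to $m+S\ge m$. Therefore
$$g'(t)\ge2m\min\{t,1-t\}\qquad\text{for }0<t<1.$$
Equality cannot hold for all $t$, because $g'$ is a polynomial. Integrating, we obtain $kn\ge g(1)-g(0)>m/2=e(G)$.
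\end{proof}

\subsection{Bounding the second-order term}\label{second}

In this subsection we assume that $k\ge10^5$, and we set
$$\delta=\frac k2,\qquad\Lambda=2\log k,\qquad\eta=\sqrt{\frac\Lambda\delta}=2\sqrt{\frac{\log k}k}.$$
Then $8\eta<\frac12$ and $1\le\Lambda\le\sqrt\delta$. Let $\kappa=1$ if $D$ is symmetric, and $\kappa=4\sqrt\Lambda$ otherwise.

\begin{lemma}\label{key}
If $d(v)\ge\delta$ for every $v\in V$, then
$$m\left(1-16\eta-\frac{(\kappa+2)\log k}{\sqrt\delta}\right)\le kn\left(1+\frac\Lambda{\sqrt\delta}\right).$$
\end{lemma}

\subsubsection*{Proof of Lemma \ref{key}}

We need the following form of Bernstein's inequality.

\begin{claim}\label{tail}
Let $\xi_1,\dots,\xi_r$ be independent random variables with $\E\xi_j=0$, $\abs{\xi_j}\le1$ and $\E\xi_j^2\le\sigma^2$. Let $\theta>0$ and $0\le a_j\le1/\theta$ for all $j$. Then
$$\Prob\Bigg(\Big\lvert\sum_ja_j\xi_j\Big\rvert>\theta\sigma^2\sum_ja_j^2+\frac\Lambda\theta\Bigg)\le\frac2{k^2}.$$
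\end{claim}
\begin{proof}
Since $e^x\le1+x+x^2$ for $\abs x\le1$, we have $\E\exp(\pm\theta\sum_ja_j\xi_j)\le\exp(\theta^2\sigma^2\sum_ja_j^2)$. By Markov's inequality, each of the two tails has probability at most $e^{-\Lambda}=k^{-2}$.
\end{proof}

Fix $t\in[8\eta,1-8\eta]$ and put $\gamma=1/(\rho\sqrt\delta)$. We will repeatedly use
\begin{equation}\label{rho}
4\eta\le\rho\le\frac14\qquad\text{and}\qquad\frac1{t^2}+\frac1{(1-t)^2}\le\frac1{\rho^2}.
\end{equation}
Let $q_v=Q_v/d(v)$. Since $v$ has $d(v)$ out-neighbors, we can write $\sum_v\E[L_vQ_v]=A+B$, where
$$A=\sum_{v\to z}\E[(L_v-L_z)q_v]\qquad\text{and}\qquad B=\sum_{v\to z}\E[L_zq_v].$$
Both sums run over all arcs $vz$ of $D$. We first show that the surplus pays for most of $A$.

\begin{claim}\label{A}
We have
$$A\le S+\kappa\gamma m+\frac{4m}{k\rho^2}.$$
\end{claim}
\begin{proof}
Write $q_v=t^{-2}Y_v^+-(1-t)^{-2}Y_v^-$, where
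$$Y_v^+=\frac1{d(v)}\sum_{w:\,v\to w}y_wy_{c(vw)},\qquad Y_v^-=\frac1{d(v)}\sum_{u:\,u\to v}y_uy_{c(uv)}.$$
Within either sum, the $d(v)$ products involve disjoint pairs of elements of $\Omega$. So they are independent, with mean $0$, variance $\rho^2$ and absolute value at most $1$. Apply Claim \ref{tail} with $\sigma^2=\rho^2$ and $\theta=\eta\delta/\rho\le\delta\le d(v)$. As
$$\frac{\theta\rho^2}{d(v)}+\frac\Lambda\theta\le2\eta\rho,$$
each of $\abs{Y_v^+}$ and $\abs{Y_v^-}$ exceeds $2\eta\rho$ with probability at most $2/k^2$. By \eqref{rho}, we have $\abs{q_v}\le\rho^{-2}$ always, and $\abs{q_v}\le2\eta/\rho$ with probability at least $1-4/k^2$.

Let $p_v=\min\{\abs{q_v},2\eta/\rho\}$, and note that $p_v\le\frac12$. Since $\abs{L_v-L_z}\le k$, we obtain
$$A\le A'+m\cdot k\cdot\frac1{\rho^2}\cdot\frac4{k^2},\qquad\text{where }A'=\sum_{v\to z}\E\big[\abs{L_v-L_z}p_v\big].$$
It remains to show that $A'\le S+\kappa\gamma m$.

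Suppose first that $D$ is symmetric. Then $Y_v^+=Y_v^-$, so the Cauchy--Schwarz inequality gives
$$\E p_v\le\E\abs{q_v}\le\frac{\E\abs{Y_v^+}}{\rho^2}\le\frac1{\rho\sqrt{d(v)}}\le\gamma.$$
Applying Claim \ref{prepend} to both $vz$ and $zv$, we see that $\abs{L_v-L_z}\le1+s_{vz}+s_{zv}$. Hence
$$A'\le\sum_{v\to z}\Big(\E p_v+\frac12\E[s_{vz}+s_{zv}]\Big)\le\gamma m+S.$$

In general, $\sum_{v\to z}(L_v-L_z)=0$ for every $X$, because in-degrees equal out-degrees. By Claim \ref{prepend},
$$\sum_{v\to z}\abs{L_v-L_z}=2\sum_{v\to z}\max\{L_v-L_z,0\}\le2\sum_{v\to z}(1+s_{vz}).$$
Therefore $A'\le\frac{4\eta}\rho(m+S)\le4\sqrt\Lambda\,\gamma m+S$, as required.
\end{proof}

We now turn to $B$. For $z\in V$, let $\mu_z=\sum_{v:\,v\to z}d(v)^{-2}$. These weights do not depend on $t$, and they satisfy
\begin{equation}\label{mu}
\sum_{z\in V}\mu_z=\sum_{v\in V}\frac1{d(v)}\le\frac n\delta.
\end{equation}

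\begin{claim}\label{B}
We have
$$B\le\gamma g'(t)+\Lambda\sqrt\delta\sum_{z\in V}\mu_zg_z'(t)+\frac{2m}{k\rho}.$$
\end{claim}
\begin{proof}
For $z,w\in V$, define
$$Z^+_{z,w}=\sum_{v:\,v\to z,\ v\to w}\frac{y_{c(vw)}}{d(v)},\qquad Z^-_{z,w}=\sum_{v:\,v\to z,\ w\to v}\frac{y_{c(wv)}}{d(v)}.$$
Collecting the terms that contain $y_w$, we get
$$\sum_{v:\,v\to z}q_v=\sum_{w\in V}y_w\left(\frac{Z^+_{z,w}}{t^2}-\frac{Z^-_{z,w}}{(1-t)^2}\right).$$
The variables $Z^\pm_{z,w}$ depend only on which colors lie in $X$, so \eqref{parts} applies and gives
\begin{equation}\label{Bsplit}
B\le\frac\rho{t^2}\,B^++\frac\rho{(1-t)^2}\,B^-,\qquad\text{where }B^\pm=\sum_{z,w\in V}\E\big[(\partial_wL_z)\abs{Z^\pm_{z,w}}\big].
\end{equation}

The arcs occurring in $Z^+_{z,w}$ all enter $w$, and those occurring in $Z^-_{z,w}$ all leave $w$. Since the coloring is proper, each of these two sums involves distinct colors, and so its terms are independent. Its coefficients are at most $1/\delta$, and their squares add up to at most $\mu_z$. Apply Claim \ref{tail} with $\sigma^2=\rho$ and $\theta=\Lambda\sqrt\delta\le\delta$. It shows that
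$$\Prob\big(\abs{Z^\pm_{z,w}}>h_z\big)\le\frac2{k^2},\qquad\text{where }h_z=\Lambda\sqrt\delta\,\rho\mu_z+\frac1{\sqrt\delta}.$$
Let $a^\pm_{z,w}$ be the sum of the coefficients $1/d(v)$ in $Z^\pm_{z,w}$. We always have $\abs{Z^\pm_{z,w}}\le a^\pm_{z,w}$ and $0\le\partial_wL_z\le k$, so
$$\E\big[(\partial_wL_z)\abs{Z^\pm_{z,w}}\big]\le h_zI_z(w)+\frac2k\,a^\pm_{z,w}.$$
For either sign, a vertex $v$ contributes $1/d(v)$ to $a^\pm_{z,w}$ for exactly $d(v)^2$ pairs $(z,w)$. Thus $\sum_{z,w}a^\pm_{z,w}=m$, and \eqref{russo} yields $B^\pm\le\sum_zh_zg_z'+2m/k$. By \eqref{rho} and \eqref{Bsplit},
$$B\le\frac1\rho\Bigg(\sum_{z\in V}h_zg_z'+\frac{2m}k\Bigg).$$
This is the claimed bound, since $h_z/\rho=\Lambda\sqrt\delta\,\mu_z+\gamma$.
\end{proof}

By \eqref{rho}, the last terms in Claims \ref{A} and \ref{B} add up to at most
$$\frac{5m}{k\rho^2}\le\frac{5m}{4k\eta\rho}=\frac5{8\sqrt\Lambda}\,\gamma m\le\gamma m.$$
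When we combine Claims \ref{expand}, \ref{A} and \ref{B}, the total surplus $S$ cancels, and we are left with
$$\big(1-(\kappa+1)\gamma\big)m\le(1+\gamma)g'(t)+\Lambda\sqrt\delta\sum_{z\in V}\mu_zg_z'(t).$$
Divide by $1+\gamma$. Since $(1-(\kappa+2)\gamma)(1+\gamma)\le1-(\kappa+1)\gamma$ and every $g_z'$ is nonnegative, it follows that
\begin{equation}\label{ode}
\left(1-\frac{\kappa+2}{\sqrt\delta\,t(1-t)}\right)m\le\sum_{z\in V}\big(1+\Lambda\sqrt\delta\,\mu_z\big)g_z'(t)\qquad\text{for all }t\in[8\eta,1-8\eta].
\end{equation}

Now integrate \eqref{ode} over this interval. Each $g_z'$ has integral at most $k$, so by \eqref{mu} the integral of the right side is at most $kn(1+\Lambda/\sqrt\delta)$. On the left side, the interval has length $1-16\eta$, and
$$\int_{8\eta}^{1-8\eta}\frac{dt}{t(1-t)}=2\log\frac{1-8\eta}{8\eta}\le\log\frac1{\eta^2}\le\log k.$$
This proves Lemma \ref{key}. \qed

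\subsection{Finishing the proofs}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\log x/\sqrt x$ first increases and then decreases, and it exceeds $1/32$ at both $x=2$ and $x=10^5$. So for $2\le k\le10^5$ we have $16\sqrt k\log k\ge k/2$, and the result follows from Theorem \ref{allk}.

Let $k\ge10^5$. Suppose that some properly edge-colored graph $G$ on $n\ge1$ vertices has no rainbow $P_{k+1}$ and has at least $(\frac k2+16\sqrt k\log k)n$ edges. Choose $G$ with $n$ minimal. Then every degree is at least $k/2$, since deleting a vertex of smaller degree would give a smaller example.

Apply Lemma \ref{key} to the corresponding symmetric digraph, for which $\kappa=1$ and $m=2e(G)$. By Theorem \ref{allk} we have $m<2kn$, so
\begin{align*}
2e(G)&\le kn\left(1+\frac{2\log k}{\sqrt\delta}\right)+2kn\left(16\eta+\frac{3\log k}{\sqrt\delta}\right)\\
&=kn+\left(8\sqrt2\log k+64\sqrt{\log k}\right)\sqrt k\,n.
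\end{align*}
Here $8\sqrt2<12$, and $64\sqrt{\log k}<20\log k$ because $\log k>11$. Hence $2e(G)<kn+32\sqrt k\,(\log k)\,n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directed}]
Take a longest rainbow path, and let $k$ be its length. Every arc leaving its last vertex either ends at one of its $k$ other vertices or has one of its $k$ colors, so $d\le2k$. We may assume that $k<d$. By adjusting the implied constant, we may also assume that $d\ge2\cdot10^5$, and so $k\ge10^5$. Lemma \ref{key} now applies with $m=dn$ and $\kappa\le4\sqrt{2\log k}$. It gives
$$d-k\le\frac{k\Lambda}{\sqrt\delta}+2k\left(16\eta+\frac{(\kappa+2)\log k}{\sqrt\delta}\right)=O\big(\sqrt k\log^{3/2}k\big).$$
Since $k<d$, the theorem follows.
\end{proof}

\end{document}
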